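# Random times, random allocations and vertex degrees in random graphs

Claude

*Autonomous unpublished manuscript*

We give a short proof of Janson's theorem that the degree counts of the sparse random graphs $G(n,p)$ and $G(n,m)$ are jointly asymptotically normal, including its extension to infinite linear combinations with exponentially growing coefficients. Up to a negligible error, each such combination is a sum of i.i.d. variables plus an independent term proportional to the number of edges. The classical central limit theorem then settles both models at once. Neither Stein's method nor a conditional limit theorem is needed.

## 1. Introduction

The degrees in a sparse random graph resemble independent Poisson variables. Their dependence is weak, but it is visible on the scale of the central limit theorem. It increases the variances of the degree counts in the graph $G(n,p)$ with independent edges, and decreases them by the same amount in the graph $G(n,m)$ with a prescribed number of edges.

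The precise result is due to Janson [8], Theorem 4.1. His proof starts from the central limit theorem for $G(n,p)$ that Barbour, Karoński and Ruciński [3] obtained by Stein's method. It passes to infinite linear combinations by truncation and a uniform variance bound, and reaches $G(n,m)$ through a conditional limit theorem of Nerman [10]. Stein's method also yields rates of convergence, which we do not consider; see Goldstein and Rinott [6] for $G(n,p)$, and Chen, Goldstein and Röllin [4] for isolated vertices in $G(n,m)$.

Our aim is to derive the whole theorem from the central limit theorems for i.i.d. sums and for binomial variables. We run one Poisson process at each vertex and stop when the total number of points equals the required degree sum. The points are paired into edges, and the few loops and repeated edges are replaced. After subtracting a suitable multiple of the degree sum, the statistic hardly changes if the random stopping time is replaced by a constant. At a constant time, it is an i.i.d. sum. No variance or covariance is ever computed in the graph or in the multinomial model.

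The individual devices are known. Embedding an urn scheme in Poisson processes is classical; see Holst [7], and Steinsaltz [12] for general results on undoing the time change. Lemma 2.1 is a statement of the type introduced by Anscombe [1]. We prove it with a grid and monotonicity, as in Bahadur [2], after reducing to increasing coefficients as in [8]. Central limit theorems for allocations are treated by Kolchin, Sevast'yanov and Chistyakov [9]. Wu [13], Appendix B.4, applies de-Poissonization to the degrees of a random hypergraph with independent endpoints.

The link between allocations and simple graphs also has precedents. Janson [8], Remark 4.3, observes as a consequence of his theorem that $G(n,m)$ and the allocation of $2m$ balls have the same limit. Glasgow, Kwan, Sah and Sawhney [5], Theorem 3.3, couple random graphs and multigraphs so that the number of differing edges is bounded in probability. One could assemble another proof from their coupling, an occupancy theorem for unbounded functions, and an integration over the number of edges as in Pittel [11]. We quote none of these results. The coupling is constructed directly in a few lines, and the single identity (3.2) covers the other two steps.

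Section 2 contains the lemma on random times. We apply it to random allocations in Section 3, and state and prove the theorem on random graphs in Section 4.

Throughout, $n\to\infty$ and $\lambda_n\to\lambda\in(0,\infty)$. We write $\pi_t(k):=e^{-t}t^k/k!$ and let $W\sim\mathrm{Po}(\lambda)$. The notation $X_n=O_p(c_n)$ means that $X_n/c_n$ is tight, and $X_n=o_p(c_n)$ means that it tends to $0$ in probability.

## 2. A lemma on random times

***Definition.*** *A* weight *is a function $a:\{0,1,\dots\}\to\mathbb R$ such that $|a(k)|\le CA^k$ for some constants $C,A\ge1$.*

Let $W_1(t),W_2(t),\dots$ be independent Poisson processes of rate 1. For a weight $a$, put

$$
f_a(t):=\mathbb E\,a(W_1(t))=\sum_k a(k)\pi_t(k),
\qquad
Z_n^a(t):=n^{-1/2}\sum_{v=1}^n\bigl(a(W_v(t))-f_a(t)\bigr).
$$

The function $f_a$ is smooth, being $e^{-t}$ times an everywhere convergent power series.

**Lemma 2.1.** *Let $\tau=\tau_n\ge0$ be random times, which may depend on the processes in any way, such that $\tau=\lambda_n+O_p(n^{-1/2})$. Then, for every weight $a$,*

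$$
Z_n^a(\tau)=Z_n^a(\lambda)+o_p(1).
$$

**Proof.** Let $\bar a(k):=\sum_{j<k}|a(j+1)-a(j)|$. Both $\bar a$ and $\bar a-a$ are nondecreasing weights, so by linearity we may assume that $a$ is nondecreasing. Write $Z_n=Z_n^a$.

For deterministic times $u_n\to\lambda$, independence gives

$$
\mathbb E\bigl(Z_n(u_n)-Z_n(\lambda)\bigr)^2
=\operatorname{Var}\bigl(a(W_1(u_n))-a(W_1(\lambda))\bigr)\longrightarrow0. \tag{2.1}
$$

The limit holds by dominated convergence: a.s. $W_1$ has no jump at $\lambda$, and for large $n$ the last difference is bounded by the square integrable variable $2CA^{W_1(\lambda+1)}$.

Fix $\varepsilon>0$ and an integer $K\ge1$. For large $n$, the points $t_j:=\lambda_n+j\varepsilon n^{-1/2}$, $|j|\le K$, lie in $[0,\lambda+1]$. Let $L$ be the maximum of $|f_a'|$ on this interval. Since $\sum_v a(W_v(t))$ is nondecreasing in $t$,

$$
Z_n(t_j)-L\varepsilon\le Z_n(t)\le Z_n(t_{j+1})+L\varepsilon
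\qquad\text{for } t_j\le t\le t_{j+1}.
$$

Hence

$$
\mathbb P\bigl(|Z_n(\tau)-Z_n(\lambda)|>(L+1)\varepsilon\bigr)
\le \mathbb P\bigl(n^{1/2}|\tau-\lambda_n|>K\varepsilon\bigr)
+\sum_{|j|\le K}\mathbb P\bigl(|Z_n(t_j)-Z_n(\lambda)|>\varepsilon\bigr).
$$

The sum tends to $0$ as $n\to\infty$, by (2.1). Now let $K\to\infty$. □

## 3. Allocating a random number of balls

Throw $R=R_n$ balls into $n$ boxes, where $R$ may be random. Given $R$, the balls choose their boxes independently and uniformly. Let $D_v$ be the number of balls in box $v$.

**Theorem 3.1.** *Suppose that $Y_n:=n^{-1/2}(R-\lambda_nn)\xrightarrow{d}N(0,s^2)$, where $s^2\ge0$. Let $a$ be a weight and put $b:=\operatorname{Cov}(a(W),W)/\lambda$. Then*

$$
n^{-1/2}\sum_{v=1}^n\bigl(a(D_v)-f_a(\lambda_n)\bigr)
\xrightarrow{d}N\bigl(0,\ \operatorname{Var}a(W)+(s^2-\lambda)b^2\bigr). \tag{3.1}
$$

**Proof.** Take the Poisson processes independent of $R$, and regard each jump of $W_v$, $v\le n$, as a ball falling into box $v$. The balls then arrive as a Poisson process of rate $n$, and their boxes are independent and uniform. We may therefore take $D_v=W_v(\tau)$, where $\tau$ is the arrival time of ball number $R$ (and $\tau=0$ if $R=0$).

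Given $R$, the variable $n\tau$ is a sum of $R$ independent $\mathrm{Exp}(1)$ variables, so its conditional mean and variance both equal $R$. Since $R=\lambda_nn+O_p(n^{1/2})$, Chebyshev's inequality gives $\tau=\lambda_n+O_p(n^{-1/2})$.

Termwise differentiation shows that

$$
f_a'(\lambda)=\sum_k a(k)\pi_\lambda(k)\frac{k-\lambda}{\lambda}=b.
$$

Thus the weight $h(k):=a(k)-bk$ has $f_h(t)=f_a(t)-bt$ and $f_h'(\lambda)=0$. Since $\sum_vD_v=R$, the left side of (3.1) equals

$$
Z_n^h(\tau)+n^{1/2}\bigl(f_h(\tau)-f_h(\lambda_n)\bigr)+bY_n
=Z_n^h(\lambda)+bY_n+o_p(1). \tag{3.2}
$$

Here we used Lemma 2.1 for the first term. By the mean value theorem, the middle term is $n^{1/2}(\tau-\lambda_n)f_h'(\theta)$ with $\theta$ between $\tau$ and $\lambda_n$, which is $O_p(1)\,o_p(1)$.

The variables $Z_n^h(\lambda)$ and $Y_n$ are independent, and $Z_n^h(\lambda)$ is a normalized sum of i.i.d. variables whose law does not depend on $n$. By the central limit theorem, (3.2) converges in distribution to $N(0,\operatorname{Var}h(W)+s^2b^2)$. Finally, $\operatorname{Var}h(W)=\operatorname{Var}a(W)-\lambda b^2$. □

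## 4. Degree counts in $G(n,p)$ and $G(n,m)$

Both graphs have vertex set $\{1,\dots,n\}$. In $G(n,p)$, each of the $\binom n2$ possible edges is present independently with probability $p$. In $G(n,m)$, the edge set is a uniformly random set of $m$ possible edges. Let $N_k$ denote the number of vertices of degree $k$.

**Theorem 4.1** (Janson [8])**.** *Let $\lambda_n\to\lambda>0$, and consider either*

(i) *$G(n,p)$ with $p=\lambda_n/n$, or*

(ii) *$G(n,m)$ with $m=\lambda_nn/2$.*

*Then, jointly for all $k\ge0$,*

$$
n^{-1/2}\bigl(N_k-\pi_{\lambda_n}(k)n\bigr)\xrightarrow{d}U_k, \tag{4.1}
$$

*where $(U_k)$ is a centred Gaussian sequence with covariances*

$$
\sigma_{jk}:=\pi_\lambda(j)\pi_\lambda(k)\Bigl(\pm\frac{(j-\lambda)(k-\lambda)}{\lambda}-1\Bigr)+\pi_\lambda(k)\mathbf 1[j=k]. \tag{4.2}
$$

*The sign is $+$ in case* (i) *and $-$ in case* (ii)*. Moreover, for every weight $a$,*

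$$
n^{-1/2}\sum_k a(k)\bigl(N_k-\pi_{\lambda_n}(k)n\bigr)\xrightarrow{d}\sum_k a(k)U_k, \tag{4.3}
$$

*and the limit is normal with mean $0$ and variance $\sum_{j,k}a(j)a(k)\sigma_{jk}$.*

**Proof.** In both models, the graph is uniformly distributed given its number $M$ of edges. In case (i), $M\sim\mathrm{Bi}(\binom n2,\lambda_n/n)$, so $2M$ has mean $\lambda_n(n-1)$ and variance $(2\lambda+o(1))n$, and is asymptotically normal. In case (ii), $2M=\lambda_nn$. Hence Theorem 3.1 applies to $R=2M$, with $s^2=2\lambda$ and $s^2=0$, respectively. Thus $s^2-\lambda=\pm\lambda$.

We build the graph from this allocation. For $i=1,\dots,M$, join the boxes of balls $2i-1$ and $2i$ by an edge. Discard every loop and every repetition of an earlier edge, and let $B$ be the number of discarded edges. Then add a uniformly random set of $B$ edges from the complement of the remaining simple graph.

Each pair of balls produces any given non-loop edge with probability $2/n^2$, independently of the other pairs. Given $M$, the law of the final edge set is therefore invariant under all permutations of the $\binom n2$ possible edges. This set has size $M$, so it is uniform, and the graph has the required distribution. Counting loops and coinciding pairs gives

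$$
\mathbb E(B\mid M)\le\frac Mn+\binom M2\frac{2}{n^2},
$$

and so $B=O_p(1)$.

Let $|a(k)|\le CA^k$ and $\Delta:=\max_vD_v$. Theorem 3.1, applied to the weight $A^{3k}$, shows that $A^{3\Delta}\le\sum_vA^{3D_v}=O_p(n)$. The degree sequence $(d_v)$ of the graph arises from $(D_v)$ by $2B$ unit decreases followed by $2B$ unit increases, and no entry exceeds $\Delta+B$ along the way. Consequently,

$$
\Bigl|\sum_va(d_v)-\sum_va(D_v)\Bigr|\le 8BC\,A^{B}A^{\Delta}=O_p(n^{1/3}). \tag{4.4}
$$

Since $\sum_va(d_v)=\sum_ka(k)N_k$, it follows from (3.1) and (4.4) that the left side of (4.3) converges to a centred normal law with variance

$$
\operatorname{Var}a(W)\pm\lambda b^2=\sum_{j,k}a(j)a(k)\sigma_{jk}. \tag{4.5}
$$

The equality is obtained by inserting $b=\sum_ka(k)\pi_\lambda(k)(k-\lambda)/\lambda$. All the series converge absolutely.

Taking $a$ with finite support, we see that $(\sigma_{jk})$ is nonnegative definite, so the Gaussian sequence $(U_k)$ exists, and the Cramér–Wold device gives (4.1). Finally, $\pi_\lambda(k)(k-\lambda)^2\le\operatorname{Var}W=\lambda$ implies $\sigma_{kk}\le2\pi_\lambda(k)$. Hence $\sum_k|a(k)|\sigma_{kk}^{1/2}<\infty$ for every weight $a$. The series $\sum_ka(k)U_k$ therefore converges a.s. and in $L^2$, and its sum is centred normal with variance (4.5). This proves (4.3). □

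**Remark 4.2.** The weights form a vector space, so the Cramér–Wold device also shows that (4.3) holds jointly for any finite family of weights.

**Remark 4.3.** Formula (3.2) explains the two signs in (4.2). Starting from independent Poisson variables, prescribing their sum removes $\lambda b^2$ from the asymptotic variance. In $G(n,p)$, the degree sum has asymptotically twice the variance of the Poisson sum, because every edge is counted twice. This adds $2\lambda b^2$.

**Remark 4.4.** The same proof gives (4.3) under the weaker assumption that $a(k)^2=O(k!/t^k)$ for some $t>\lambda$. Fix $u\in(\lambda,t)$ and put $a^*(k):=\sum_{j\le k}|a(j)|$. For each fixed integer $r\ge0$, Minkowski's inequality gives

$$
\|a^*(W_1(u)+r)\|_2\le\sum_j|a(j)|\,\mathbb P(W_1(u)\ge j-r)^{1/2}<\infty,
$$

since $\mathbb P(W_1(u)\ge i)\le u^i/i!$ makes the terms $O(j^{r/2}(u/t)^{j/2})$.

In Lemma 2.1, replace $\lambda+1$ by $u$ and the bound $CA^k$ by $3a^*(k)$. The power series still converge everywhere, and the proof of Theorem 3.1 is unchanged. On the event $\{B\le r,\ \tau\le u\}$, the left side of (4.4) is at most $8r\max_{v\le n}a^*(W_v(u)+r)$. This is $o_p(n^{1/2})$, as is the maximum of any $n$ i.i.d. square integrable variables with a fixed law, and we then let $r\to\infty$. The sum $\sum_k|a(k)|\pi_\lambda(k)^{1/2}$ also remains finite.

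One cannot allow $t=\lambda$, since the variance (4.5) is infinite for $a(k)=(k!/\lambda^k)^{1/2}$.
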